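# Syzygies of matrices whose $e$-th power is zero

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This note concerns the minimal free resolutions of closures of nilpotent conjugacy classes of matrices. For the variety of matrices with $\phi^e=0$, Weyman [W2] found the first term of the resolution. We find the second term for all $n$ and $e$, and we give a closed formula for all the terms in an explicit range.

The field $K$ has characteristic zero, $E=K^n$ and $G=GL(E)$. Let $A$ be the polynomial ring on the entries of a generic $n\times n$ matrix $\Phi$. For a partition $\mu$ of $n$, let $X_\mu$ be the closure of the class of nilpotent matrices of Jordan type $\mu$, and let $J(\mu)\subset A$ be its ideal. The terms of the minimal free resolution are $A\otimes F_i(\mu)$, where
$$F_i(\mu)={\rm Tor}_i^A(A/J(\mu),K)$$
is a graded representation of $G$.

Let $\alpha,\beta$ be partitions of $k$ having $\ell\le n$ parts in total. We write $V_{\alpha,\beta}$ for the irreducible representation of highest weight $(\alpha_1,\alpha_2,\dots,0,\dots,-\beta_2,-\beta_1)$, and call $k$ its *size* and $\ell$ its *length*. Every constituent of $F_i(\mu)$ has this form. We put $V_k=V_{(1^k),(1^k)}$, so $V_1$ is the adjoint representation. The notation $V(-d)$ means $V$ placed in degree $d$.

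For $n=re+f$ with $r\ge1$ and $0\le f<e$, put $\mu(n,e)=(e^r,f)$. Then $X_{\mu(n,e)}$ is the set of matrices with $\phi^e=0$. Theorem 1 of [W2] says that for $2\le e<n$ its ideal is minimally generated by the entries of $\Phi^e$ and the first $e-1$ coefficients of the characteristic polynomial. We replace these coefficients by ${\rm tr}\,\Phi,\dots,{\rm tr}\,\Phi^{e-1}$. Thus
$$F_1=\Xi\oplus V_1(-e),\qquad \Xi=K(-1)\oplus\dots\oplus K(-e).$$

Our formula uses two spaces bigraded by (homological degree, degree).

- $\Lambda$ is the exterior algebra on generators of bidegrees $(2j+1,\ (e+1)j+a)$, for $j\ge0$ and $1\le a\le e$.
- $W$ has a basis $\eta_1,\eta_2,\dots$, where $\eta_{2j}$ has bidegree $(2j,\ (e+1)j)$ and $\eta_{2j+1}$ has bidegree $(2j+1,\ (e+1)j+e)$.

The symmetric group $S_k$ acts on $W^{\otimes k}$ with the sign rule for the homological degree. Its irreducible representations are denoted $M_\alpha$.

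**Theorem 1.** *Let $\mu$ be a partition of $n$ whose largest part $e$ occurs $r$ times, and let $V_{\alpha,\beta}$ have size $k$ and length $\ell$. Assume one of the following:*

*(a) $i+\ell\le 2r$;*

*(b) $\mu=\mu(n,e)$ and $d+\ell\le n+r$;*

*(c) $\mu=\mu(n,e)$ and $d\le n-r$.*

*Then the multiplicity of $V_{\alpha,\beta}(-d)$ in $F_i(\mu)$ is the dimension, in bidegree $(i,d)$, of*
$$\Lambda\otimes\big(M_\alpha\otimes M_\beta\otimes W^{\otimes k}\big)^{S_k}.$$

In particular, (c) gives the whole resolution of $X_{\mu(n,e)}$ up to degree $n-r$.

**Theorem 2.** *Let $2\le e<n$ and $n=re+f$ with $0\le f<e$. Then $F_2(\mu(n,e))$ is the direct sum of*
$${\textstyle\bigwedge^2}\Xi\ \oplus\ V_1(-e-1)\ \oplus\ \bigoplus_{a=1}^{e-1}V_1(-e-a)\ \oplus\ V_r(-(n-r+1))$$
*and the following terms:*

- *$V_1(-2e)$, if $n\ge 2e$;*
- *$V_{(2),(1,1)}(-2e)\oplus V_{(1,1),(2)}(-2e)$, if $n>2e$;*
- *$V_{r+1}(-(r+1)(e-1)-1)$, if $f\ge2$.*

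*The relations among the equations are generated by the Koszul relations, the entries of the identity $\Phi\cdot\Phi^e=\Phi^e\cdot\Phi$, and two families $CH_r$ and $CH_{r+1}$ of Cayley–Hamilton relations, defined in Section 2. The family $CH_{r+1}$ is needed exactly when $f\ge2$.*

Theorem 2 shows that no bound in Theorem 1 can be raised by one. The summand $V_r$ violates the formula just outside (b) and (c), for all $2\le e<n$. The absence of $V_{(2),(1,1)}$ for $n=2e$ violates it just outside (a). We do not determine $F_i$ for $i\ge3$ outside these ranges, and we do not treat positive characteristic.

The earlier work on these ideals is mainly about $F_1$. Generators for every $\mu$ were found in [W1], and minimal generators by Huang [H]. Muthiah, Weekes and Yacobi [MWY] proved the conjecture of Pappas and Rapoport [PR] that $\Phi^e$ and the coefficients of the characteristic polynomial generate $J(\mu(n,e))$ in every characteristic. For hooks the whole resolution follows from Lascoux's [La]. For $e=1$ the formula in Theorem 1 is Stanley's stable decomposition of the exterior algebra of $\mathfrak{gl}_n$ [S].

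We describe the Koszul complex by trace diagrams, following Procesi [P] and Razmyslov [R]. Computing the homology of such diagrams by cyclic homology is an idea of Loday–Quillen and Tsygan (see [Lo, Ch. 10]), used for representation schemes in [BR]. The main step here is to locate the Cayley–Hamilton relations inside this complex. Representations of large size are controlled by the geometric method of [W1]. The proof that $CH_{r+1}$ is needed uses a non-flat family of the kind found in [PR].

## 1. The proof of Theorem 1.

Until the last paragraph of this section, $\mu=\mu(n,e)$ with $1\le e\le n$, $J=J(\mu)$ and $R=A/J$. The ideal $J$ is generated by the entries of $\Phi^e$ and the traces ${\rm tr}\,\Phi^a$ with $a<e$. The module $F_1$ consists of trivial representations and at most one copy of $V_1(-e)$. These facts come from [W2], from [K] when $e=n$, and are obvious when $e=1$.

Put ${\bf E}_m={\rm End}(E^{\otimes m})$ and
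$${\cal A}_m=K[p_1,p_2,\dots]\otimes\big(K[x_1,\dots,x_m]\rtimes S_m\big),$$
with $\deg p_a=a$ and $\deg x_i=1$. We regard ${\cal A}_j$ as a subalgebra of ${\cal A}_m$ for $j\le m$. The *evaluation* ${\cal A}_m\to(A\otimes{\bf E}_m)^G$ sends $p_a$ to ${\rm tr}\,\Phi^a$ and $x_i$ to $\Phi$ acting on the $i$-th factor. Permutations act by permuting the factors.

We view a monomial as a diagram. It has $m$ strands joining $m$ inputs to $m$ outputs, together with some loops, all carrying powers of a letter $t$ which stands for $\Phi$. To *close* a strand with $t^a$ is to join its output to its input through $t^a$. This corresponds to a partial trace.

Closing the last $d$ strands with $t$ identifies the degree $d$ part of ${\cal A}_m$ with the coinvariants of $K[S_{m+d}]$ under conjugation by $S_d$. Let $\epsilon_j=\sum_{w\in S_j}{\rm sgn}(w)w$. By Schur–Weyl duality, evaluation is onto, and its kernel ${\cal C}_m$ is the image of the two-sided ideals generated by $\epsilon_{n+1}$ in these group algebras ([P], [R]).

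For a symmetric function $g$, let $g(Y_j)\in{\cal A}_j$ be the result of substituting $p_a-x_1^a-\dots-x_j^a$ for the $a$-th power sum. If $\Phi$ is diagonal, $g(Y_j)$ acts on a tensor product of $j$ distinct basis vectors as $g$ of the other eigenvalues.

It follows that closing the last $s$ strands of $\epsilon_{j+s}$ with $t^{a_1},\dots,t^{a_s}$, where all $a_i\ge1$, gives a positive multiple of $\epsilon_j\,m_{a}(Y_j)$. Here $m_a$ is the monomial symmetric function. Indeed, it is enough to check this on diagonal matrices of large order, where evaluation is injective in the degree concerned.

Let $\sigma_s$ be the elementary symmetric function and put
$$c_{j,s}=\epsilon_j\,\sigma_s(Y_j).$$
Then $s!\,c_{j,s}$ is $\epsilon_{j+s}$ with $s$ strands closed with $t$. So $c_{j,s}\in{\cal C}_j$ when $j+s>n$, and
$$\hbox{closing the last strand of }c_{j,s}\hbox{ with }t\hbox{ gives }(s+1)\,c_{j-1,s+1}.\tag1$$
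The identity $\sigma_{s+1}(Y_{j-1})=\sigma_{s+1}(Y_j)+x_j\sigma_s(Y_j)$ shows that, for $1\le i\le j$,
$$x_i\,c_{j,s}\equiv c_{j,s}\,x_i\equiv-c_{j,s+1}\tag2$$
modulo the two-sided ideal generated by $c_{j-1,s+1}$.

**Lemma 1.** *The ideal ${\cal C}_m$ is spanned over $K[p_1,p_2,\dots]$ by the elements $w\,c_{j,s}\,g\,w'$, where $0\le j\le m$, $j+s>n$, $w,w'\in S_m$, and $g$ is a monomial in $x_{j+1},\dots,x_m$.*

*Proof.* Take a diagram containing $\epsilon_{n+1}$. Suppose that $j$ outputs of $\epsilon_{n+1}$ lead to outputs of the diagram. The other $n+1-j$ return to inputs of $\epsilon_{n+1}$ through positive powers of $t$. Permuting these inputs only changes the sign, so we may assume that each returns to its own position. Hence the diagram lies in the ideal generated by $\epsilon_jm_a(Y_j)$, where $a$ has $n+1-j$ parts.

The function $m_a$ vanishes in $n-j$ variables, so it lies in the ideal generated by the $\sigma_s$ with $s>n-j$. Thus the $c_{j,s}$ with $j+s>n$ generate ${\cal C}_m$. By (2) and induction on $j$, we can remove the factors $x_1,\dots,x_j$ on both sides of $c_{j,s}$. $\bullet$

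Let ${\cal J}_m$ be the ideal generated by the $x_i^e$ and all the $p_a$, and put ${\cal H}_m={\cal A}_m/{\cal J}_m$. By the description of $J$ and the first fundamental theorem of invariant theory, ${\cal J}_m$ evaluates onto $(J\otimes{\bf E}_m)^G$. Hence
$$(R\otimes{\bf E}_m)^G={\cal H}_m/{\cal I}_m,$$
where ${\cal I}_m$ is the image of ${\cal C}_m$. With $h_s$ denoting the complete symmetric function, the image of $c_{j,s}$ in ${\cal H}_j$ is
$$\bar c_{j,s}=(-1)^s\epsilon_j\,h_s(x_1,\dots,x_j),\qquad\hbox{and }\ \bar c_{j,s}=0\iff s>j(e-1).\tag3$$
So only the elements of Lemma 1 with $j>r$ contribute to ${\cal I}_m$.

The modules $F_i$ are the homology of the Koszul complex ${\bf K}=\bigwedge^\bullet A_1\otimes R$. Its exterior generators form a matrix $\Theta$ with $\partial\Theta=\Phi$. We represent $\Theta$ by an odd letter $\theta$ of bidegree $(1,1)$.

Closing the last $i$ strands with $\Theta$ identifies $({\bf K}_i\otimes{\bf E}_k)^G$ with the sign coinvariants of $(R\otimes{\bf E}_{k+i})^G$ under conjugation by $S_i$. The sign coinvariants of the spaces ${\cal H}_{k+i}$ form the complex
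$$\tilde U(k)=D^{\otimes k}\otimes K[S_k]\otimes{\rm Sym}(L).$$
Here $D=K\langle t,\theta\rangle/(t^e)$ with $\partial\theta=t$ records the words on the strands. The complex $L$ records the loops: it is the space of graded cyclic words of $D$, modulo those not containing $\theta$. The symmetric algebra is taken in the graded sense. The kernel of the surjection $\tilde U(k)\to({\bf K}\otimes{\bf E}_k)^G$ is obtained by closing the elements of ${\cal I}_{k+i}$.

Let ${\bf E}'_k\subset{\bf E}_k$ be spanned by the tensors in which some input is joined to some output by the identity. As a $G\times S_k\times S_k$-module,
$${\bf E}_k/{\bf E}'_k=\bigoplus V_{\alpha,\beta}\otimes M_\alpha\otimes M_\beta,$$
where the sum is over all $V_{\alpha,\beta}$ of size $k$ [Ko].

Put $C(k)=({\bf K}\otimes{\bf E}_k/{\bf E}'_k)^G$. The multiplicity of $M_\alpha\otimes M_\beta$ in its homology is that of $V_{\alpha,\beta}^*=V_{\beta,\alpha}$ in $F_\bullet$. All our statements are symmetric in $\alpha$ and $\beta$, so we ignore this interchange.

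Discarding the diagrams having a strand with the empty word gives an exact sequence of complexes
$$0\to N(k)\to U(k)\to C(k)\to0,\qquad U(k)=(D/K)^{\otimes k}\otimes K[S_k]\otimes{\rm Sym}(L).\tag4$$
The space $N(k)_i$ is the image of ${\cal I}_{k+i}$.

**Lemma 2.** *The homology of $U(k)$ is $W^{\otimes k}\otimes K[S_k]\otimes\Lambda$. The multiplicity space of $M_\alpha\otimes M_\beta$ in it is the space in Theorem 1.*

*Proof.* Let $B=K[y]/(y^{e+1})$, with maximal ideal $\mathfrak m$. The map
$$t^{a_0}\theta t^{a_1}\cdots\theta t^{a_m}\mapsto y^{a_0+1}\otimes\dots\otimes y^{a_m+1}$$
identifies $D$ with the bar complex of $\mathfrak m$. So $H_m(D)={\rm Tor}^B_{m+1}(K,K)$, with degrees lowered by one. The periodic resolution of $K$ over $B$ gives $H(D/K)=W$.

Likewise, the map
$${\rm tr}(\theta t^{a_1}\cdots\theta t^{a_m})\mapsto y^{a_1+1}\otimes\dots\otimes y^{a_m+1}$$
identifies $L$, up to sign, with Connes' complex of $\mathfrak m$. So $H_m(L)=\overline{HC}_{m-1}(B)$.

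The periodic bimodule resolution of $B$ shows that $\overline{HH}_{2j}(B)$ and $\overline{HH}_{2j+1}(B)$ each have dimension one in the degrees $(e+1)j+a$ with $1\le a\le e$, and vanish in other degrees. For graded algebras there are exact sequences
$$0\to\overline{HC}_{m-1}\to\overline{HH}_m\to\overline{HC}_m\to0$$
([Lo, 4.1.13]). Hence $\overline{HC}_{2j}=\overline{HH}_{2j}$ and $\overline{HC}_{2j+1}=0$, so ${\rm Sym}\,H(L)=\Lambda$.

The Künneth formula gives the first claim. The second is Frobenius reciprocity for the diagonal subgroup of $S_k\times S_k$. $\bullet$

**Lemma 3.** *Let $\alpha,\beta$ have $\ell$ parts in total, and suppose that $M_\alpha\otimes M_\beta$ occurs in $N(k)$ in bidegree $(i,d)$. Then there is an integer $j>r$ with*
$$i\ge2j-\ell-1\qquad\hbox{and}\qquad d\ge i+n+1-j.$$

*Proof.* Some element $w\,\bar c_{j,s}\,g\,w'$ of Lemma 1, with $i$ strands closed with $\theta$, has a nonzero component of type $(\alpha,\beta)$. By (3) we have $j>r$. Also $d\ge i+s\ge i+n+1-j$.

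View $\bar c_{j,s}$ as a box with $2j$ legs. It is alternating in its inputs and, separately, in its outputs. Since $g$ does not involve the strands of the box, each leg is attached directly either to an end of the diagram or to a letter $\theta$.

The module $M_\alpha$ contains no nonzero vector that is alternating in more letters than $\alpha$ has parts, and the same holds for $M_\beta$. So at most $\ell$ legs are attached directly to ends of the diagram.

At most one letter $\theta$ is attached to two legs. Indeed, suppose there were two such letters. Interchanging their two outputs and their two inputs fixes the box and transposes two odd letters, so the element would vanish. Therefore $2j-\ell\le i+1$. $\bullet$

In Lemma 3 we always have $i+\ell\ge2r+1$ and $d+\ell\ge n+j\geq n+r+1$. So under (a) or (b), the type $(\alpha,\beta)$ does not occur in $N(k)$ in the bidegrees $(i,d)$ and $(i-1,d)$. By (4) and Lemma 2, cases (a) and (b) are proved for $\mu(n,e)$.

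For (c) we need the geometric method. Let $e\ge2$, and put $\rho=\lceil n/e\rceil$ and $n'=n-\rho$. Removing the first column of $\mu$ gives $\hat\mu=\mu(n',e-1)$, which has the same quotient $r$ and has remainder $\max(f-1,0)$. Let $0\to{\cal R}\to E\to{\cal Q}\to0$ be the tautological sequence on the Grassmannian of $\rho$-dimensional subspaces of $E$. We use the following estimate from [W1, §3], recalled in [W2, §1], combined with Cauchy's formula.

**Theorem 3.** *The degree $d$ part of $F_i(\mu)$ is a subquotient of the direct sum of the terms*
$$H^j(S_\lambda{\cal Q}\otimes S_\nu{\cal R})\otimes S_{\nu'}E^*.$$
*Here $S_\lambda$ runs over the constituents of $F_{i'}(\hat\mu)$ in degree $d'$, and $\nu$ runs over partitions with at most $\rho$ parts, subject to $d=d'+|\nu|$ and $i=i'+|\nu|-j$.*

Bott's theorem [W3, Ch. 4] computes these terms. Put $u_a=\lambda_a+n'-a$ for $1\le a\le n'$, and $v_b=\nu_b-b$ for $1\le b\le\rho$. If some $u_a$ equals some $v_b$, all cohomology vanishes. Otherwise the only cohomology is $S_\gamma E$, in degree $j=\#\{(a,b):u_a<v_b\}$. The numbers $\gamma_m+n'-m$ are the $u_a$ and $v_b$ in decreasing order.

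**Lemma 4.** *Let $S_\lambda=V_{\alpha,\beta}$, where $\alpha$ has $p$ parts. The nonzero terms coming from $\lambda$ are indexed by partitions $\pi$ with at most $\rho$ parts, and they have $i=i'+|\pi|$. Moreover:*

*(i) for $\pi=\emptyset$ the term is $S_\alpha E\otimes S_\beta E^*$, and $d=d'+|\beta|$;*

*(ii) for $\pi\ne\emptyset$ we have $\nu_1\ge n'-p+1$ and $\nu\supseteq\beta'$;*

*(iii) for $S_\lambda=V_p$ and $\pi=(1)$ the term is $\bigwedge^{n'-p+1}E\otimes\bigwedge^{n'-p+1}E^*$, and $d=d'+n'-p+1$;*

*(iv) for $\lambda=0$ and $|\pi|=2$ the terms are $S_{(2,1^{n'})}E\otimes\bigwedge^{n'+2}E^*$ and its dual.*

*Proof.* We first show, by induction on $e$, that all weights of $F_\bullet(\mu)$ have entries at least $-\rho$. For $e=1$ this is clear, since $F_\bullet=\bigwedge^\bullet A_1$. For $e\ge2$, induction gives $u_a\ge-\rho$ for all $a$. So $\gamma$ is a partition, and the weights of $S_\gamma E\otimes S_{\nu'}E^*$ satisfy the bound.

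Let $z_0<z_1<\cdots$ be the integers $\ge-\rho$ that are not among the $u_a$. A term is nonzero exactly when $v_b=z_{\pi_b+\rho-b}$ for a partition $\pi$. The number of $u_a$ smaller than $v_b$ is then
$$(v_b+\rho)-(\pi_b+\rho-b)=\nu_b-\pi_b.$$
So $j=|\nu|-|\pi|$, which gives $i=i'+|\pi|$.

The $u_a$ with $a>p$ are the numbers $m-1-\beta_m$ with $1\le m\le n'-p$. Their complement in the interval $[-\rho,\,n'-p-1]$ is $\{\beta'_b-b:1\le b\le\rho\}$, by [M, I.(1.7)]. The remaining $u_a$ exceed $n'-p$. Hence
$$z_{\rho-b}=\beta'_b-b\quad(1\le b\le\rho),\qquad z_\rho=n'-p.$$

This gives (ii). For $\pi=\emptyset$ it gives $\nu=\beta'$ and $\gamma=\alpha$. In case (iii) it gives $\nu=(n'-p+1)$ and $\gamma=(1^{n'-p+1})$. In case (iv) the pairs $(\nu,\gamma)$ are $((n'+2),(2,1^{n'}))$ and $((n'+1,1),(1^{n'+2}))$. $\bullet$

We shall use two standard facts. The product $S_\alpha E\otimes S_\beta E^*$ is the sum of $V_{\alpha,\beta}$ and representations of smaller size. The product $\bigwedge^mE\otimes\bigwedge^mE^*$ is the sum of the $V_k$ with $k\le\min(m,n-m)$. Note also that the size of a constituent of the Koszul complex is at most its degree.

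**Lemma 5.** *Every constituent of $F_\bullet(\mu(n,e))$ of size greater than $r$ has degree greater than $n-r$.*

*Proof.* We use induction on $e$. The case $e=1$ is clear, since then $n=r$. Let $e\ge2$, and consider a term containing a constituent of size greater than $r$.

If $\pi=\emptyset$, then $|\beta|>r$. Induction gives $d\ge(n'-r+1)+(r+1)>n-r$.

If $\pi\neq\emptyset$, then $d\ge d'+n'-p+1\ge n'+1$, because $d'\ge|\alpha|\ge p$. This suffices unless $f>0$ and both inequalities are equalities. In that case Lemma 4(ii) forces $S_\lambda=V_p$, $d'=p$ and $\pi=(1)$. By Lemma 4(iii), the sizes in the term are at most $\min(n'-p+1,\,r+p)$. So $p\geq1$.

If $p>r$, induction gives $p>n'-r$, which contradicts $2p\le n'$. So $1\le p\le r$, and $d'+2p\le n'+r$. Case (b) of Theorem 1, applied to $\hat\mu$, gives $d'\ge(e-1)p$. Hence $e=2$ and $n'=r$. The sizes in the term are then at most $r$, a contradiction. $\bullet$

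Now let $d\le n-r$. If $k\le r$, then $\ell\le2r$ and (b) applies. If $k>r$, the multiplicity is zero by Lemma 5. The formula also gives zero, because $W^{\otimes k}$ starts in degree $ke>n$. This proves (c).

Finally, let $\mu$ be any partition whose largest part $e$ occurs $r$ times. Since $\Phi^e$ and all the traces vanish on $X_\mu$, the sequence (4) still exists, with the same $U(k)$. If $\phi\in X_{(e^r)}$, then $\phi\oplus0\in X_\mu$. So an element of ${\cal H}_m$ that vanishes on $X_\mu$ also vanishes on $X_{(e^r)}$. Hence the complex $N(k)$ for $\mu$ is contained in the one for $(e^r)=\mu(re,e)$. Lemma 3 now gives (a), and Theorem 1 is proved.

## 2. The proof of Theorem 2.

In this section $\mu=\mu(n,e)$, and after Lemma 6 we assume $2\le e<n$. We first limit the representations that can occur.

**Lemma 6.** *A constituent of $F_2$ either has size at most $r$, or is $V_{r+1}$ in degree $(r+1)(e-1)+g-1$ for some $g$ with $1\le g\le f$. If $n=2e$, every constituent is one of the $V_k$.*

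*Proof.* For $e=1$ we have $F_2=\bigwedge^2\mathfrak{gl}_r$. Its constituents have size at most $2$. It is zero for $r=1$, and it equals $V_1\oplus V_1$ for $r=2$.

For $e\ge2$ we use induction and list the terms with $i'+|\pi|=2$.

If $i'=2$, Lemma 4(i) applies. It reproduces $V_{\alpha,\beta}$, with its degree raised by its size, and adds only representations of smaller size. From $V_k$ it produces only representations of the form $V_{k'}$. So both assertions are preserved.

If $i'=1$, Lemma 4(iii) applies with $p=0$ or $p=1$. For $p=0$ we get the $V_k$ with $k\le\rho-1\le r$. For $p=1$ we get the $V_k$ with $k\le\rho$, in degree $e-1+n'$. The value $k=r+1$ requires $f>0$, and the degree is then $(r+1)(e-1)+f-1$.

If $i'=0$, the terms of Lemma 4(iv) vanish for $\rho=1$. For $\rho\geq2$ they are $S_{(1,0^{n'},(-1)^{\rho-1})}E\otimes\bigwedge^{\rho-2}E$ and its dual. Their constituents have size at most $\rho-1\le r$. For $\rho=2$ both terms equal $V_1$. $\bullet$

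**Lemma 7.** *The constituents of $F_2$ of size at most $r$ are those listed in Theorem 2.*

*Proof.* By Lemma 2, the groups $H_2(U(k))$ account for the following representations:

- for $k=0$: $\bigwedge^2\Xi$;
- for $k=1$: $V_1(-e-1)\oplus\bigoplus_{a=1}^eV_1(-e-a)$;
- for $k=2$: $V_{(2),(1,1)}(-2e)\oplus V_{(1,1),(2)}(-2e)$.

For $k>2$ they vanish. The sequence (4) gives an exact sequence
$$H_2(N)\to H_2(U)\to H_2(C)\to H_1(N)\to H_1(U).$$

For length $\ell\le2r-2$, Theorem 1(a) applies. For $\ell=2r-1$, Lemma 3 shows that $N_1$ has no component of the given type, so $H_2(U)$ maps onto $H_2(C)$. The only representations of odd length in the list have $\ell=3$, which here means $r=2$. They survive by Theorem 1(b) if $n>2e$, and they are absent by Lemma 6 if $n=2e$.

The only remaining representation of size at most $r$ is $V_r$. We have $N(r)_0=0$. By Lemma 1, $N(r)_1$ is spanned by the cycles $y_s$, for $s\ge n-r$, obtained by closing the last strand of $\bar c_{r+1,s}$ with $\theta$. They have type $((1^r),(1^r))$.

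By (2) and (3), in $\tilde U(r)$ we have
$$y_{s+1}=-x_1y_s=-\partial(\theta_1y_s),$$
where $\theta_1$ is $\theta$ on the first strand. The element $\theta_1y_s$ evaluates to zero. So $H_1(N(r))$ is spanned by $y_{n-r}$, which has degree $n-r+1$.

This element is nonzero in $U(r)$, since it contains the diagram $(t^{e-1})^{\otimes r}\,{\rm tr}(\theta t^f)$ with coefficient $\pm1$. It is not a boundary in $N(r)$, because
$$N(r)_2\hbox{ has no component of this type in degrees }\le n-r+1.\tag5$$
Indeed, for $i=2$ and $\ell=2r$, Lemma 3 forces $j=r+1$ and $d\ge n-r+2$.

The image of $y_{n-r}$ in $H_1(U(r))$ is zero. That group vanishes for $r\ge2$, and for $r=1$ it lies in degree $e<n$. So $F_2$ contains one copy of $V_r(-(n-r+1))$ beyond the image of $H_2(U)$. This finishes the proof for $r\ge2$.

Let $r=1$. It remains to find the image of $H_2(U(1))$. This space has the basis $\eta_2,\ \eta_1\xi_1,\dots,\eta_1\xi_e$, where $\eta_1=\theta t^{e-1}$ and $\xi_a={\rm tr}(\theta t^{a-1})$. By (5), the two classes of degree $e+1\le n$ remain independent.

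The matrix $\Phi^{e-1}$ has rank at most one on $X_\mu$. So $\eta_1\xi_e$ and $\eta_1^2$ have the same evaluation. The cycle $\eta_1^2$ is a boundary in $D$, since $H_2(D)$ lies in degree $e+1\ne2e$. Hence $\eta_1\xi_e$ maps to zero.

To see that $\eta_1\xi_a$ survives for $a<e$, let $\Delta$ be the ideal of $e\times e$ minors of $\Phi$, and put
$$R'=A/(\Delta,\ {\rm tr}\,\Phi,\dots,{\rm tr}\,\Phi^{e-1}).$$
The ring $A/\Delta$ is Cohen–Macaulay [HE]. The traces cut out $X_{(e,1^{n-e})}$ in its spectrum, in codimension $e-1$, so they form a regular sequence on it. Therefore, as algebras,
$${\rm Tor}^A(R',K)={\rm Tor}^A(A/\Delta,K)\otimes{\textstyle\bigwedge}(\xi_1,\dots,\xi_{e-1}).$$

Let $T_j$ be the sum of the principal $j\times j$ minors of $\Phi$, with $T_0=1$. The entries of $\sum_{j=0}^e(-1)^jT_{e-j}\Phi^j$ are the partial derivatives of $T_{e+1}$. They lie in $\Delta$, and they are nonzero because $n>e$. So $R$ maps onto $R'$, and an off-diagonal entry of $\eta_1$ maps to a nonzero class in ${\rm Tor}^A_1(A/\Delta,K)$. Its product with $\xi_a$ is nonzero for $a<e$. $\bullet$

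To treat size $r+1$ we construct the relations explicitly. Let $Z$ be the kernel of $A\otimes F_1\to A$, so that $F_2=Z/A_+Z$. Let $Z_0\subset Z$ be the submodule generated by the Koszul relations and the entries of $\Phi\cdot\Phi^e=\Phi^e\cdot\Phi$.

Let ${\cal F}_m$ be the span of the diagrams of ${\cal A}_m$ with one mark. A mark is either a run of $e$ consecutive letters on a strand or loop, or a whole loop of length less than $e$. Replace the marked part by the corresponding generators in $F_1$. By the first fundamental theorem, this defines a surjective evaluation
$${\cal F}_m\to(A\otimes F_1\otimes{\bf E}_m)^G.$$
Forgetting the mark defines a surjection $\delta:{\cal F}_m\to{\cal J}_m$.

The kernel of $\delta$ is spanned by differences of two markings of one diagram. Marks on different strands or loops differ by Koszul relations. Marks on the same strand differ by the commutation relation. Marks on the same loop agree. So the evaluation of an element of $\ker\delta$ has its entries in $Z_0$.

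If $c\in{\cal C}_m\cap{\cal J}_m$ and $\delta y=c$, the entries of the evaluation of $y$ lie in $Z$. They are well defined modulo $Z_0$, and we call them *the relations of $c$*. Every element of $(Z\otimes{\bf E}_m)^G$ arises in this way.

By (3), the two elements
$$c_{r,\;n-r+1}\qquad\hbox{and}\qquad c_{r+1,\;(r+1)(e-1)+1}$$
lie in ${\cal C}_m\cap{\cal J}_m$, for $m=r$ and $m=r+1$ respectively. We define $CH_r$ and $CH_{r+1}$ to be their relations. For $r=1$, the first is the usual Cayley–Hamilton identity, rewritten in terms of the equations.

Let $Z_1$ be generated by $Z_0$ and $CH_r$. Let $Z_2$ be generated by $Z_1$ and $CH_{r+1}$.

**Lemma 8.** *Every irreducible subrepresentation of $Z$ of size at most $r$ lies in $Z_1$, and every one of size $r+1$ lies in $Z_2$.*

*Proof.* Let $Z'$ be $Z_1$ or $Z_2$. Let ${\cal D}_m$ be the set of elements of ${\cal C}_m\cap{\cal J}_m$ whose relations lie in $Z'$.

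Since $Z'$ is a submodule, ${\cal D}_m$ is a two-sided ideal and is contained in ${\cal D}_{m+1}$. For the same reason, closing a strand with $t$ maps ${\cal D}_m$ into ${\cal D}_{m-1}$. Also $p_a{\cal C}_m\subset{\cal D}_m$, because a mark placed on the loop $p_a$ gives an element evaluating to zero.

Every representation of size $m$ occurs in ${\bf E}_m$. So it is enough to show that ${\cal D}_m={\cal C}_m\cap{\cal J}_m$ in two cases: $m\le r$ with $Z'=Z_1$, and $m=r+1$ with $Z'=Z_2$.

We claim that $c_{j,s}\in{\cal D}_j$ whenever $j\le r$ and $j+s>n$. For $j+s=n+1$ this follows from (1) and the definition of $CH_r$. To raise $j+s$ by one, use (2) for $1\le j\le r$, and then (1) for $j=0$. By Lemma 1, the claim settles the case $m\le r$.

Let $m=r+1$. By Lemma 1, the space ${\cal C}_m/{\cal D}_m$ is spanned over $K$ by the $c_{r+1,s}$ with $s\ge n-r$. Those with $s>(r+1)(e-1)$ lie in ${\cal D}_m$, by (2) and the definition of $CH_{r+1}$. The others are linearly independent modulo ${\cal J}_m$, by (3). Hence ${\cal C}_m\cap{\cal J}_m={\cal D}_m$. $\bullet$

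Lemmas 6 and 8 give $Z=Z_2$. The generators of $Z_1$ do not contain $V_{r+1}$: those in $CH_r$ have size at most $r$, and $\bigwedge^2F_1$ does not contain $V_2$. The family $CH_{r+1}$ spans a quotient of ${\bf E}_{r+1}$, so it contains $V_{r+1}$ at most once, in degree $(r+1)(e-1)+1$.

By Lemma 6, this copy can occur in $F_2$ only if $f\ge2$, and nothing else of size greater than $r$ occurs. If it does not occur, then $Z=Z_1$ by Lemma 8. So Theorem 2 is reduced to the following statement.

**Lemma 9.** *If $f\ge2$, then $Z\ne Z_1$.*

*Proof.* Choose distinct elements $b_1,\dots,b_e\in K$. Put $n_1=r+f$ and $n_2=\dots=n_e=r$, and set
$$P(t)=\prod_i(t-b_i),\qquad q_a=\sum_in_ib_i^a.$$
Let $\tilde J$ be generated by the entries of $P(\Phi)$ and by ${\rm tr}\,\Phi^a-q_a$ for $1\le a<e$. The top-degree forms of these generators are our generators of $J$.

The zero set of $\tilde J$ is the class of diagonalizable matrices in which $b_i$ has multiplicity $n_i$. Its codimension is $er^2+2rf+f^2$. The codimension of $X_\mu$ is $er^2+2rf+f$, which is smaller.

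We show that the generators of $Z_1$ are the top-degree parts of relations among the generators of $\tilde J$. This is clear for $Z_0$.

For $CH_r$, work in $K[x_1,\dots,x_r,p_1,p_2,\dots]$, with the convention ${\rm tr}\,1=n$, and consider the elements
$$P(x_i)\ \ (1\le i\le r),\qquad p_a-q_a\ \ (1\le a<e),\qquad{\rm tr}(t^aP(t))\ \ (a\ge0).$$
Their top-degree forms are the $x_i^e$ and all the $p_a$. They generate the ideal of the finite set on which $p_a=q_a$ for all $a$ and each $x_i$ is one of $b_1,\dots,b_e$.

At each point of this set, $Y_r$ is an actual multiset of $n-r$ numbers, because every $n_i$ is at least $r$. So $\sigma_{n-r+1}(Y_r)$ vanishes on the set. By the division algorithm, it is a combination of the listed elements in which every summand has degree at most $n-r+1$.

Multiply this expression by $\epsilon_r$ and evaluate it. We obtain relations among the generators of $\tilde J$. Their top-degree parts are the entries of the evaluation of some $y\in{\cal F}_r$ with $\delta y=c_{r,n-r+1}$. Modulo $Z_0$, these are the relations $CH_r$.

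If $Z=Z_1$, then every relation among the top-degree forms lifts. So $J$ is the ideal of all top-degree forms of elements of $\tilde J$, and $A/J$ and $A/\tilde J$ have the same dimension. This contradicts the two codimensions above. $\bullet$
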